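\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\val}{val}

\title[Adjoints of parabolic induction on simple modules]{Adjoints of parabolic induction on simple pro-$p$-Iwahori Hecke modules: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Abe's formulas for the two adjoints of parabolic induction on the simple modules of a pro-$p$-Iwahori Hecke algebra in characteristic $p$.
\end{abstract}
\maketitle

\section{Introduction}
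Consider a connected reductive group $G$ over a non-archimedean local field $F$ of residue characteristic $p$, and its pro-$p$-Iwahori Hecke algebra $\cH$ over a commutative ring $C$ in which $p=0$.
The Levi part of a standard parabolic subgroup $R$ has its own algebra $\cH_R$, and there is a parabolic induction functor $I_R$ from $\cH_R$-modules to $\cH$-modules \cite{Oll,Abe-cl,Vig5}.
It has a left adjoint $L_R$ and a right adjoint $R_R$ \cite{Vig5}.

When $C$ is an algebraically closed field, Abe \cite{Abe-cl} showed that the simple $\cH$-modules are the modules $I(P,\sigma,Q)$, where $\sigma$ is a simple supersingular $\cH_P$-module and $P\subset Q\subset P(\sigma)$.
He computed their images under $L_R$ and $R_R$ in \cite[Theorem~5.20]{Abe-ind}; the analogous result for representations of $G$ is in \cite{AHV2}.
The purpose of this paper is to simplify the proof of Abe's theorem.

\subsection{Results}
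Write $I^R(P,\sigma,Q)$ for the analogue of $I(P,\sigma,Q)$ over $\cH_R$.
The functor $L_R$ takes $I(P,\sigma,Q)$ to $I^R(P,\sigma,Q\cap R)$ if $P\subset R$ and $\Delta(\sigma)\subset\Delta_Q\cup\Delta_R$.
The functor $R_R$ takes it to $I^R(P,\sigma,Q)$ if $Q\subset R$.
In all other cases the image is zero (Theorem~\ref{thm:main}).
We prove this for any supersingular $\sigma$ and any $C$ with $p=0$, since the argument needs nothing more.
That algebraic closedness plays no role was already observed in \cite{HV}.

The only earlier proof we know is that of \cite{Abe-ind}.
It follows the three steps in the construction of $I(P,\sigma,Q)$.
A geometric lemma is proved by means of a Bruhat filtration and the Bernstein relations.
The adjoints are then computed on extensions and on generalized Steinberg modules, which requires a separate exactness result for $R_R$.
These intermediate results allow coefficient rings in which $p\ne0$, and we do not reprove them.

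Instead we use $p=0$ from the start.
Each adjoint inverts a single element of $\cH$, called $t$ for $L_R$ and $t'$ for $R_R$.
The relation $T_sT_s^*=T_s^*T_s=0$ makes these elements act diagonally on every induced module (Proposition~\ref{prop:diag}).
We can then write down maps between $I(P,\sigma,Q)$ and the expected answers whose kernels and cokernels are killed by a power of $t$ or $t'$.
Such maps become isomorphisms under the corresponding adjoint.
No filtration, Bernstein relation or classification theorem enters the argument, and no result of \cite{Abe-ind} is assumed.

Several ingredients have antecedents.
The coordinate descriptions in Section~\ref{sec:operators} are in the spirit of the decompositions of induced modules over the Bernstein subalgebra in \cite{Oll} and \cite[Section~4]{Abe-cl}.
Lemma~\ref{lem:ss} is the computation of \cite[Lemma~5.19]{Abe-ind}, and the comparison of index sets in our treatment of $L_R$ is that of \cite[Proposition~5.10]{Abe-ind}.
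The isomorphism $R_RI_R\simeq\mathrm{id}$, which we obtain on the way, is also known; see \cite[Proposition~5.1]{Abe-ind} and \cite{Dup}.

\subsection{Applications}
Combined with the classification, the theorem shows that the two adjoints take a simple module to a simple module or to zero (Corollary~\ref{cor:simple}).
The theorem is an input to the computation of extension groups in \cite{Abe-ext} and to the study of the homotopy category of $\cH$-modules in \cite{Dup}.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} contains the definitions and the results that we quote.
Section~\ref{sec:operators} describes induced modules in coordinates.
The theorem is proved in Section~\ref{sec:adjoint}.

\section{Preliminaries}\label{sec:prelim}
Throughout, $p=0$ in $C$ and modules are right modules.
Our conventions are those of \cite{Abe-ind}.

\subsection{The Hecke algebra}
The reference for this subsection is \cite{Vig1}.
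Let $S$ be a maximal split torus of $G$, with centralizer $Z$ and normalizer $N$.
Choose an alcove in its apartment and a special vertex of this alcove.
They determine a pro-$p$-Iwahori subgroup $I(1)$ and a reduced root system $\Sigma$ with positive roots $\Sigma^+$, simple roots $\Delta$ and Weyl group $W_0=N/Z$.
Put $W(1)=N/(Z\cap I(1))$ and $\Lambda(1)=Z/(Z\cap I(1))$.
Let $Z_\kappa\subset\Lambda(1)$ be the image of the parahoric subgroup of $Z$, and let $\ell$ be the length function of $W(1)$.

The algebra $\cH$ has two bases $\{T_w\}$ and $\{T_w^*\}$ indexed by $W(1)$.
They agree in length zero, and
\[
T_{vw}=T_vT_w,\qquad T^*_{vw}=T^*_vT^*_w\qquad\text{if }\ell(vw)=\ell(v)+\ell(w).
\]
In particular $C[Z_\kappa]\subset\cH$.
If $s\in W(1)$ lifts a simple affine reflection, then $T_s^*=T_s-c_s$ with $c_s\in C[Z_\kappa]$.
Since $p=0$, the quadratic relation reads
\begin{equation}\label{eq:quad}
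T_sT_s^*=T_s^*T_s=0.
\end{equation}

For $\Theta\subset\Delta$, let $W_{\aff,\Theta}(1)$ be the image in $W(1)$ of the intersection of $N$ with the group generated by the root subgroups for $\pm\Theta$.
We fix the usual lifts $n_w\in W(1)$ of the elements $w\in W_0$.
They satisfy $n_{vw}=n_vn_w$ when the lengths add.
For $s=s_\alpha$ with $\alpha\in\Delta$, the lift $n_s$ lies in $W_{\aff,\{\alpha\}}(1)$, and $c_{n_s}$ is a linear combination of elements of $Z_\kappa\cap W_{\aff,\{\alpha\}}(1)$ whose coefficients have sum $-1$ \cite[Proposition~4.4]{Vig1}.
By triangularity, the $T_{n_w}$ and the $T^*_{n_w}$ span the same left $C[Z_\kappa]$-module.

\subsection{Cocharacters and length}
Let $\nu\colon\Lambda(1)\to X_*(S)\otimes\mathbb{R}$ be the translation homomorphism, normalized by $\langle\chi,\nu(x)\rangle=-\val\chi(x)$ for $x\in S$ and $\chi\in X^*(S)$.
Fix a uniformizer $\varpi$ and regard $X_*(S)$ as a subgroup of $\Lambda(1)$ through $\xi\mapsto\xi(\varpi^{-1})$.
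Then $\nu(\xi)=\xi$, and conjugation by $W(1)$ on $X_*(S)$ is the natural action of its quotient $W_0$.

For $\xi\in X_*(S)$ and $s=s_\alpha$ with $\alpha\in\Delta$, the length formula \cite[Corollary~5.10]{Vig1} gives $\ell(\xi)=\sum_{\beta\in\Sigma^+}|\langle\beta,\xi\rangle|$ and
\begin{equation}\label{eq:length}
\ell(\xi n_s)<\ell(\xi)\iff\langle\alpha,\xi\rangle>0,\qquad
\ell(n_s\xi)<\ell(\xi)\iff\langle\alpha,\xi\rangle<0.
\end{equation}

\subsection{Parabolic induction}
All parabolic subgroups are standard, so they correspond to the subsets $\Delta_P\subset\Delta$.
Objects attached to the Levi part of $P$ carry the index $P$, as in $\cH_P$, $W_{0,P}$, $W_P(1)$ and $T_w^P$.
The longest element of $W_{0,P}$ is $w_P$, and $W_0^P=\{w\in W_0\mid w(\Delta_P)\subset\Sigma^+\}$.

An element $n_v\mu$ with $v\in W_{0,P}$ and $\mu\in\Lambda(1)$ is \emph{$P$-positive} if $\langle\alpha,\nu(\mu)\rangle\le0$ for all $\alpha\in\Sigma^+\setminus\Sigma_P^+$, and \emph{$P$-negative} if the opposite inequalities hold.
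The $T_w^P$ with $w$ $P$-positive (resp.\ $P$-negative) span a subalgebra $\cH_P^+$ (resp.\ $\cH_P^-$), which is also spanned by the corresponding $T_w^{P*}$.
By \cite[Theorem~1.4]{Vig5} there are algebra homomorphisms
\[
j_P^+\colon\cH_P^+\to\cH,\quad T^P_w\mapsto T_w,\qquad\qquad
j_P^{-*}\colon\cH_P^-\to\cH,\quad T_w^{P*}\mapsto T_w^*.
\]
We always let $\cH_P^\pm$ act on $\cH$-modules through these two maps.
Both are the identity on $C[Z_\kappa]$.
Hence, for $w\in W_{0,P}$, both send $T^P_{n_w}$ to $T_{n_w}$ and $T^{P*}_{n_w}$ to $T^*_{n_w}$, as one sees on simple reflections.

For an $\cH_P$-module $V$, put
\[
I_P(V)=\Hom_{\cH_P^-}(\cH,V),\qquad(\varphi X)(Y)=\varphi(XY)\quad(X,Y\in\cH).
\]
For $P\subset R$, the same construction in the Levi part of $R$ is written $I_P^R$.

Define $P'$ by $\Delta_{P'}=-w_G(\Delta_P)$ and put $n=n_{w_Gw_P}$.
Then $T_w^P\mapsto T^{P'}_{nwn^{-1}}$ is an isomorphism $\cH_P\to\cH_{P'}$ \cite[Proposition~2.20]{Vig5}.
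We write $V'$ for $V$ regarded as an $\cH_{P'}$-module through it.

\begin{prop}[{Vign\'eras \cite[Theorems~1.4 and 1.8, Section~3, Proposition~4.10]{Vig5}}]\label{prop:vig}
Let $V$ be an $\cH_P$-module.
\begin{enumerate}
\item Let $\xi\in X_*(S)$ be dominant (resp.\ anti-dominant) with $\Delta\cap\xi^\perp=\Delta_P$.
Then $T^P_\xi=T_\xi^{P*}$ is central in $\cH_P$, and $\cH_P$ is the localization of $\cH_P^-$ (resp.\ $\cH_P^+$) at this element.
\item The coordinates $\varphi(T_{n_w})$, $w\in W_0^P$, give a bijection $I_P(V)\to V^{W_0^P}$.
In particular, $I_P$ is exact.
\item For $P\subset R$, the map $\Phi\mapsto(X\mapsto\Phi(X)(1))$ is an isomorphism $I_R(I_P^R(V))\to I_P(V)$.
\item There is a natural isomorphism $I_P(V)\simeq V'\otimes_{\cH_{P'}^+}\cH$.
Every element of the right hand side is uniquely a sum $\sum_{w^{-1}\in W_0^{P'}}x_w\otimes T_{n_w}$ with $x_w\in V'$.
\end{enumerate}
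\end{prop}

\subsection{The modules $I(P,\sigma,Q)$}
Let $\sigma$ be an $\cH_P$-module.
The set $\Delta(\sigma)$ consists of $\Delta_P$ and of the $\alpha\in\Delta$ orthogonal to $\Delta_P$ such that $T_\mu^P$ acts trivially on $\sigma$ for all $\mu\in\Lambda(1)\cap W_{\aff,\{\alpha\}}(1)$.
The corresponding parabolic subgroup is $P(\sigma)$.

For $P\subset Q\subset P(\sigma)$, the \emph{extension} $e_Q(\sigma)$ is the $\cH_Q$-module with underlying space $\sigma$ on which $T_w^{Q*}$ acts as $T_w^{P*}$ for $w\in W_P(1)$, and trivially for $w\in W_{\aff,\Delta_Q\setminus\Delta_P}(1)$ (\cite[4.4]{Abe-cl}, \cite[Section~3]{AHV1}).
If $s=s_\alpha$ with $\alpha\in\Delta_Q\setminus\Delta_P$, then $T^{Q*}_{n_s}$ acts by $1$ and $c_{n_s}$ by $-1$.
Thus
\begin{equation}\label{eq:ext}
e_Q(\sigma)\,T^Q_{n_s}=0\qquad(s=s_\alpha,\ \alpha\in\Delta_Q\setminus\Delta_P).
\end{equation}

For $R\supset Q$ we abbreviate
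\[
J_Q^R=I_Q^R(e_Q(\sigma)),\qquad J_Q=J_Q^G.
\]
A $P$-negative element is $Q$-negative, so $J_Q^R\subset J_P^R=I_P^R(\sigma)$ as sets of maps $\cH_R\to\sigma$.
These submodules decrease as $Q$ grows \cite[4.5]{Abe-cl}.
By definition,
\[
I(P,\sigma,Q)=I_{P(\sigma)}\bigl(\St_Q^{P(\sigma)}(\sigma)\bigr),\qquad
\St_Q^{P(\sigma)}(\sigma)=J_Q^{P(\sigma)}\Big/\sum_{Q\subsetneq Q_1\subset P(\sigma)}J_{Q_1}^{P(\sigma)}.
\]
The same definition in the Levi part of $R\supset Q$, where $P(\sigma)\cap R$ replaces $P(\sigma)$, gives an $\cH_R$-module $I^R(P,\sigma,Q)$.
It is denoted by $I_R(P,\sigma,Q)$ in \cite{Abe-ind}.

The isomorphism of Proposition~\ref{prop:vig}(3) for $e_Q(\sigma)$ is the restriction of the one for $\sigma$, since both are given by the same formula.
As induction is exact, we obtain for any $R\supset Q$, including $R=G$,
\begin{align}
I^R(P,\sigma,Q)&\simeq J_Q^R\Big/\sum_{Q\subsetneq Q_1\subset P(\sigma)\cap R}J^R_{Q_1},\label{eq:quot}\\
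I_R\bigl(I^R(P,\sigma,Q)\bigr)&\simeq J_Q\Big/\sum_{Q\subsetneq Q_1\subset P(\sigma)\cap R}J_{Q_1}.\label{eq:indquot}
\end{align}

\subsection{Supersingular modules}
Each Weyl chamber $o$ gives elements $E_o(\mu)\in\cH$ for $\mu\in\Lambda(1)$.
We need two of their properties, for $\xi,\eta\in X_*(S)$ \cite[Theorem~5.25, Example~5.30]{Vig1}.
\begin{itemize}
\item Each of $T_\xi$ and $T_\xi^*$ equals $E_o(\xi)$ for a suitable $o$.
\item $E_o(\xi)E_o(\eta)=0$ if $\ell(\xi\eta)<\ell(\xi)+\ell(\eta)$.
\end{itemize}
For a conjugacy class $\mathcal{O}\subset\Lambda(1)$ of $W(1)$, the sum $z_{\mathcal O}=\sum_{\mu\in\mathcal O}E_o(\mu)$ is independent of $o$ \cite[Theorem~5.1]{Vig3}.
A module is \emph{supersingular} if, for some $k$, it is killed by $z_{\mathcal O}^k$ for every such class of positive length.

\section{Coordinates on parabolic inductions}\label{sec:operators}
From now on we fix a parabolic subgroup $R$ and a dominant $\lambda\in X_*(S)$ with $\Delta\cap\lambda^\perp=\Delta_R$.
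Then $\lambda'=w_G(\lambda)$ is anti-dominant and $\Delta\cap\lambda'^\perp=\Delta_{R'}$.
Put
\[
t=T_\lambda^*,\qquad t'=T_{\lambda'}.
\]

\subsection{The action of $t$ and $t'$}
\begin{lem}\label{lem:key}
For $w\in W_0$ we have
\[
t\,T_{n_w}=\begin{cases}T_{n_w}t&(w\in W_{0,R}),\\0&(w\notin W_{0,R}),\end{cases}
\qquad
T^*_{n_w}t'=\begin{cases}t'\,T^*_{n_w}&(w\in W_{0,R'}),\\0&(w\notin W_{0,R'}).\end{cases}
\]
\end{lem}
\begin{proof}
By taking a reduced expression of $w$, we may assume that $w=s=s_\alpha$ with $\alpha\in\Delta$.
Both $t$ and $t'$ commute with $C[Z_\kappa]$, because $\lambda$ and $\lambda'$ centralize $Z_\kappa$.

If $\alpha\in\Delta_R$, then $\lambda$ commutes with $n_s$ and the lengths add, by \eqref{eq:length}.
So $t$ commutes with $T^*_{n_s}$, and hence with $T_{n_s}$.
If $\alpha\notin\Delta_R$, then \eqref{eq:length} gives $t=T^*_{\lambda n_s^{-1}}T^*_{n_s}$, and $tT_{n_s}=0$ by \eqref{eq:quad}.

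In the same way, $t'$ commutes with $T_{n_s}$ and $T^*_{n_s}$ if $\alpha\in\Delta_{R'}$.
Otherwise $t'=T_{n_s}T_{n_s^{-1}\lambda'}$, so $T^*_{n_s}t'=0$.
\end{proof}

\begin{prop}\label{prop:diag}
Let $Q$ be any parabolic subgroup and $V$ an $\cH_Q$-module.
\begin{enumerate}
\item For $\varphi\in I_Q(V)$ and $w\in W_0$,
\[
(\varphi t)(T_{n_w})=\begin{cases}\varphi(T_{n_w})\,T_\lambda^{Q*}&(w\in W_{0,R}),\\0&(w\notin W_{0,R}).\end{cases}
\]
\item The module $I_Q(V)\simeq V'\otimes_{\cH_{Q'}^+}\cH$ is spanned by the $x\otimes T^*_{n_w}$ with $x\in V'$ and $w\in W_0$, and
\[
(x\otimes T^*_{n_w})\,t'=\begin{cases}xT^{Q'}_{\lambda'}\otimes T^*_{n_w}&(w\in W_{0,R'}),\\0&(w\notin W_{0,R'}).\end{cases}
\]
Here $T^{Q'}_{\lambda'}$ acts on $V'$ as $T^Q_{w_Q(\lambda)}$ acts on $V$.
\end{enumerate}
\end{prop}
\begin{proof}
Since $\lambda$ is dominant and $\lambda'$ is anti-dominant, we have $t=j_Q^{-*}(T_\lambda^{Q*})$ and $t'=j_{Q'}^+(T^{Q'}_{\lambda'})$.
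Both formulas now follow from Lemma~\ref{lem:key}.
The spanning statement comes from Proposition~\ref{prop:vig}(4), and the last statement from $(w_Gw_Q)^{-1}(\lambda')=w_Q(\lambda)$.
\end{proof}

\subsection{The submodules $J_Q$}
\begin{lem}\label{lem:coord}
Let $\sigma$ be an $\cH_P$-module and $P\subset Q\subset P(\sigma)$.
Then
\[
J_Q=\{\varphi\in J_P\mid\varphi(T_{n_w})=0\text{ for all }w\in W_0^P\setminus W_0^Q\}.
\]
\end{lem}
\begin{proof}
If $w\in W_0^P\setminus W_0^Q$, then $w(\alpha)<0$ for some $\alpha\in\Delta_Q\setminus\Delta_P$.
With $s=s_\alpha$ we have $T_{n_w}=T_{n_{ws}}T_{n_s}$.
For $\varphi\in J_Q$ this gives $\varphi(T_{n_w})=\varphi(T_{n_{ws}})T^Q_{n_s}=0$ by \eqref{eq:ext}.
The inclusion thus obtained is an equality, because by Proposition~\ref{prop:vig}(2) the coordinates indexed by $W_0^Q$ map both sides bijectively onto $\sigma^{W_0^Q}$.
\end{proof}

\section{Adjoint functors}\label{sec:adjoint}
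\subsection{The functors $L_R$ and $R_R$}
The definition of $I_R$ and Proposition~\ref{prop:vig}(4) give, for an $\cH$-module $\pi$,
\[
L_R(\pi)=\pi\otimes_{\cH_R^-}\cH_R,\qquad R_R(\pi)'=\Hom_{\cH_{R'}^+}(\cH_{R'},\pi).
\]
By Proposition~\ref{prop:vig}(1), both are instances of the next lemma.
For $L_R$ take $A=\cH_R^-$ and $a=T^{R*}_\lambda$, which acts on $\pi$ as $t$.
For $R_R$ take $A=\cH_{R'}^+$ and $a=T^{R'}_{\lambda'}$, which acts as $t'$.

\begin{lem}\label{lem:loc}
Let $a$ be a central element of a ring $A$, and let $\mathcal F$ be one of the functors $-\otimes_AA[a^{-1}]$ and $\Hom_A(A[a^{-1}],-)$.
\begin{enumerate}
\item $\mathcal F(V)\simeq V$ for every $A[a^{-1}]$-module $V$.
\item If a power of $a$ kills the kernel and the cokernel of an $A$-linear map $f$, then $\mathcal F(f)$ is an isomorphism.
In particular, $\mathcal F$ vanishes on modules killed by a power of $a$.
\end{enumerate}
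\end{lem}
\begin{proof}
Part (1) is clear.
For (2), suppose that $a^k$ kills the kernel and the cokernel.
For $y$ in the target, choose $x$ with $f(x)=ya^k$ and put $g(y)=xa^k$.
Then $g$ is well defined and $A$-linear, and both $fg$ and $gf$ are multiplication by $a^{2k}$.
The functor $\mathcal F$ makes this multiplication invertible.
\end{proof}

\subsection{Supersingular modules}
Let $\sigma$ be a supersingular $\cH_P$-module.

\begin{lem}\label{lem:ss}
If $\xi\in X_*(S)$ is not orthogonal to $\Delta_P$, then $T_\xi^P$ and $T_\xi^{P*}$ are nilpotent on $\sigma$.
\end{lem}
\begin{proof}
The statement only concerns the Levi part, so we may take $P=G$.
Write the element in question as $E=E_o(\xi)$.
The conjugacy class of $\xi$ is its $W_0$-orbit $\mathcal O$, which has positive length.
An element $\eta\ne\xi$ of $\mathcal O$ lies in no closed Weyl chamber containing $\xi$.
So $\ell(\xi\eta)<\ell(\xi)+\ell(\eta)$ and $EE_o(\eta)=0$.
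Therefore $Ez_{\mathcal O}=E^2$, and $E^{k+1}=Ez_{\mathcal O}^k$ kills $\sigma$ for large $k$.
\end{proof}

\begin{prop}\label{prop:nil}
Let $P\subset Q\subset P(\sigma)$.
\begin{enumerate}
\item If $P\not\subset R$, then $t$ is nilpotent on $J_Q$.
\item If $Q\not\subset R$, then $t'$ is nilpotent on $J_Q$.
\end{enumerate}
\end{prop}
\begin{proof}
Suppose that $P\not\subset R$.
Then neither $\lambda$ nor $w_P(\lambda)$ is orthogonal to $\Delta_P$.
By Lemma~\ref{lem:ss} and Proposition~\ref{prop:diag}, both $t$ and $t'$ are nilpotent on $J_P=I_P(\sigma)$, and hence on $J_Q$.

It remains to prove (2) when $P\subset R$.
Take $\alpha\in\Delta_Q\setminus\Delta_R\subset\Delta_Q\setminus\Delta_P$.
The set $\Delta_Q\setminus\Delta_P$ is orthogonal to $\Delta_P$, so it is stable under $-w_Q$ and contains $\beta=-w_Q(\alpha)$.
For $\mu=w_Q(\lambda)$ we have $\langle\beta,\mu\rangle=-\langle\alpha,\lambda\rangle<0$.
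By \eqref{eq:length} for the Levi part of $Q$, we get $T^Q_\mu=T^Q_{n_s}T^Q_{n_s^{-1}\mu}$ with $s=s_\beta$.
This element kills $e_Q(\sigma)$ by \eqref{eq:ext}.
So $J_Qt'=0$ by Proposition~\ref{prop:diag}(2).
\end{proof}

\subsection{Simple modules}
\begin{thm}\label{thm:main}
Let $C$ be a commutative ring in which $p=0$, let $\sigma$ be a supersingular $\cH_P$-module, and let $P\subset Q\subset P(\sigma)$.
For every parabolic subgroup $R$,
\[
L_R(I(P,\sigma,Q))\simeq
\begin{cases}
I^R(P,\sigma,Q\cap R)&\text{if $P\subset R$ and $\Delta(\sigma)\subset\Delta_Q\cup\Delta_R$},\\
0&\text{otherwise},
\end{cases}
\]
and
\[
R_R(I(P,\sigma,Q))\simeq
\begin{cases}
I^R(P,\sigma,Q)&\text{if $Q\subset R$},\\
0&\text{otherwise}.
\end{cases}
\]
\end{thm}
\begin{proof}
Put $\pi=I(P,\sigma,Q)$ and $\mathcal Q=\{Q_1\mid Q\subsetneq Q_1\subset P(\sigma)\}$.
By \eqref{eq:quot} we have $\pi=J_Q/\sum_{Q_1\in\mathcal Q}J_{Q_1}$.
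Proposition~\ref{prop:nil} and Lemma~\ref{lem:loc} show that $L_R(\pi)=0$ if $P\not\subset R$, and that $R_R(\pi)=0$ if $Q\not\subset R$.

\smallskip
\emph{The left adjoint, for $P\subset R$.}
Let $\rho\colon J_P\simeq I_R(J_P^R)\to J_P^R$ be evaluation at $1$.
This map is $\cH_R^-$-linear, and the formula in Proposition~\ref{prop:vig}(3) gives
\[
\rho(\varphi)(T^R_{n_w})=\varphi(T_{n_w})\qquad(w\in W_{0,R}).
\]
Hence $t$ kills $\Ker\rho$, by Proposition~\ref{prop:diag}(1).
Moreover, in coordinates $\rho$ is the projection $\sigma^{W_0^P}\to\sigma^{W_0^P\cap W_{0,R}}$.

Let $P\subset Q_1\subset P(\sigma)$.
The elements of $W_{0,R}$ send $\Delta\setminus\Delta_R$ into $\Sigma^+$, so $W_0^{Q_1}\cap W_{0,R}=W_0^{Q_1\cap R}\cap W_{0,R}$.
Lemma~\ref{lem:coord}, applied to $G$ and to the Levi part of $R$, therefore gives $\rho(J_{Q_1})=J^R_{Q_1\cap R}$.
It follows that $\rho$ induces an $\cH_R^-$-linear surjection from $\pi$ onto the $\cH_R$-module
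\[
\tau=J^R_{Q\cap R}\Big/\sum_{Q_1\in\mathcal Q}J^R_{Q_1\cap R}.
\]
Its kernel is the image of $J_Q\cap\Ker\rho$, which is killed by $t$.
So $L_R(\pi)\simeq\tau$ by Lemma~\ref{lem:loc}.

If some $\alpha\in\Delta(\sigma)$ lies outside $\Delta_Q\cup\Delta_R$, then $\Delta_Q\cup\{\alpha\}$ defines a $Q_1\in\mathcal Q$ with $Q_1\cap R=Q\cap R$, and $\tau=0$.
Otherwise $\Delta(\sigma)\setminus\Delta_Q\subset\Delta_R$, so the $Q_1\cap R$ with $Q_1\in\mathcal Q$ are exactly the $Q_2$ with $Q\cap R\subsetneq Q_2\subset P(\sigma)\cap R$.
Then $\tau\simeq I^R(P,\sigma,Q\cap R)$ by \eqref{eq:quot}.

\smallskip
\emph{The right adjoint, for $Q\subset R$.}
Now put $\tau=I^R(P,\sigma,Q)$ and consider the $\cH_{R'}^+$-linear maps
\[
\tau'\xrightarrow{\ f\ }\tau'\otimes_{\cH_{R'}^+}\cH\simeq I_R(\tau)\xrightarrow{\ g\ }\pi,
\]
where $f(x)=x\otimes1$ and $g$ is the surjection given by \eqref{eq:indquot}.

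The map $f$ is injective by Proposition~\ref{prop:vig}(4).
For $w\in W_{0,R'}$ we have $x\otimes T^*_{n_w}=f(xT^{R'*}_{n_w})$, so $t'$ kills the cokernel of $f$ by Proposition~\ref{prop:diag}(2).
The kernel of $g$ is the sum of the images of the $J_{Q_1}$ with $Q_1\in\mathcal Q$ and $Q_1\not\subset R$.
A power of $t'$ kills it, by Proposition~\ref{prop:nil}(2).
Applying Lemma~\ref{lem:loc} to $f$ and $g$, we get isomorphisms of $\cH_{R'}$-modules
\[
\tau'\simeq R_R(I_R(\tau))'\simeq R_R(\pi)'.
\]
Hence $R_R(\pi)\simeq\tau$.
\end{proof}

\begin{cor}\label{cor:simple}
Let $C$ be an algebraically closed field of characteristic $p$ and $\pi$ a simple $\cH$-module.
Then each of $L_R(\pi)$ and $R_R(\pi)$ is simple or zero.
\end{cor}
\begin{proof}
By \cite[Theorem~1.1]{Abe-cl}, the simple modules are exactly the $I(P,\sigma,Q)$ with $\sigma$ simple supersingular.
Apply this to $G$ and to the Levi part of $R$, and use Theorem~\ref{thm:main}.
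\end{proof}

\end{document}
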